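\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{A Short Proof of Ionization into a Cone\\ by Intense Laser Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich, Pizzo and Schlein proved that, in the dipole approximation, a very intense laser pulse drives the electron of a hydrogen atom into a narrow cone, with a probability that is close to one uniformly for all times after the pulse. We give a short proof of this theorem. The solution is compared with the free wave multiplied by an explicit function of $x/t$. This function absorbs the Coulomb tail, and its phase is invisible to a measurement of position. The same argument covers short range potentials. It needs weaker hypotheses than the original one and removes the error term of order $\lambda^{-1/7}$, where $\lambda$ is the amplitude of the pulse.
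\end{abstract}

\section{Physical Background and Preliminary Considerations}
\label{sec:intro}

The experiments of Eckle et al.\ \cite{E} record the direction in which an electron leaves an atom that has been hit by a short, strong laser pulse. To interpret them, Fr\"ohlich, Pizzo and Schlein \cite{FPS} studied the Hamiltonian
\[ H(t) = (p-A(t))^2 - \frac{Z}{|x|} \]
for a pulse of fixed shape and duration $T$, with a vector potential $A(t)$ proportional to a large amplitude $\lambda$. They showed, with explicit rates, that as $\lambda\to\infty$
\begin{itemize}
\item[i)] the atom is ionized with a probability tending to one;
\item[ii)] at all times $t\geq T$, the electron is found in an arbitrarily narrow cone, whose axis approaches the direction of $-A(T)$ for large $t$.
\end{itemize}
Statement i) goes back to Fring, Kostrykin and Schrader \cite{FKS1,FKS2}, who also showed that the potential can be neglected while the pulse lasts. The difficulty in ii) is the uniformity in time. The Coulomb potential is not integrable along a straight trajectory, so the free evolution eventually ceases to approximate the true one in norm, however large $\lambda$ is.

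In \cite{FPS}, this is overcome with a momentum cutoff and Dollard's modified dynamics \cite{D}. Dollard's phase is a function of $p$, whereas the potential and the cone are defined in terms of $x$. Passing between the two takes pointwise bounds on two oscillatory remainders, derivative estimates of high order, a separate propagation estimate, and an optimization of the cutoff. We are not aware of any other proof of ii).

\medskip

Our proof stays in position space. In the frame that follows a classical electron driven by the pulse, the nucleus sits at a point $c(t)$ that recedes at a speed of order $\lambda$. Let $\phi_t=e^{-itp^2}\psi$ be the free wave. For any smooth function $m(t,v)$,
\begin{equation}\label{eq:key}
(i\partial_t-p^2)\big[m(t,x/t)\,\phi_t\big]
= (i\partial_t m)\,\phi_t-\frac{i}{t^2}\,\nabla_v m\cdot(x-2tp)\phi_t+\frac{1}{t^2}\,(\Delta_v m)\,\phi_t ,
\end{equation}
where the derivatives of $m$ are evaluated at $v=x/t$. This follows from the product rule and $\nabla\phi_t=ip\phi_t$. Since $\|(x-2tp)\phi_t\|$ does not depend on $t$, the last two terms are integrable in time, even if the derivatives of $m$ grow logarithmically. We let $m$ be a cutoff to velocities that never reach the nucleus, times a phase chosen so that the first term cancels the Coulomb potential exactly. The cutoff varies on the scale $\lambda$, which makes the last two terms small. The phase drops out of the position density, so the probability of the cone can be read off from $\phi_t$.

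\medskip

The ingredients are classical. Integrating the error of an approximate solution is Cook's method \cite{C}, and the moving frame is that of Kramers and Henneberger \cite{H}; both are used in \cite{FKS1,FKS2,FPS}, and we follow these papers for bounded times. Long range corrections in the form of a phase in position space are due to Yafaev \cite{Y}; see also Derezi\'nski and G\'erard \cite{DG}. Similar phases appear in the eikonal--Volkov approximation of strong field physics \cite{SSI}. Our contribution is to observe that such a phase, attached to the exact free wave and combined with a velocity cutoff, yields the theorems of \cite{FPS} directly. Apart from the existence of the propagator, the only result we use without proof is Hardy's inequality.

\section{The Theoretical Setup}

We work on $L^2(\bR^3)$, with $p=-i\nabla$ and
\[ H(t)=(p-A(t))^2+V(x). \]
The notation is that of \cite{FPS}, whose results we quote with the numbering of the arXiv version.

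\subsection{The pulse}

Let $f:\bR\to\bR^3$ be integrable and supported in $[0,1]$, and let $\lambda,T>0$. We put
\[ F(s)=\int_0^s\rd\tau\,f(\tau),\qquad G(s)=\int_0^s\rd\tau\,F(\tau),\qquad A(t)=\lambda F(t/T), \]
and
\[ c(t)=2\int_0^t\rd s\,A(s)=2\lambda T\,G(t/T). \]

{\it Assumptions on the pulse.} For some $b>0$,
\begin{equation}\label{eq:b}
|G(s)|\geq bs\quad (s\geq1),\qquad\text{that is,}\qquad |c(t)|\geq 2b\lambda t\quad (t\geq T).
\end{equation}
Since $G(s)/s\to F(1)$ as $s\to\infty$, this implies $F(1)\neq0$. To pass to the limit $\lambda\to\infty$, we also need
\begin{equation}\label{eq:nz}
G(s)\neq0\quad\text{for almost every } s\in(0,1).
\end{equation}
This follows from the condition imposed in \cite{FPS}, namely that $|G|^{-1}\in L^1((s_0,1))$ for every $0<s_0<1$.

\subsection{The potential}

The potential is real and of the form
\begin{equation}\label{eq:V}
V(x)=-\frac{Z}{|x|}+V_s(x),\qquad |V_s(x)|\leq\frac{V_0D}{|x|}\,\frac{1}{(1+x^2/D^2)^{\alpha/2}},
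\end{equation}
with $Z,V_0\geq0$ and $D,\alpha>0$. The two cases treated in \cite{FPS} are $V_0=0$ (Coulomb) and $Z=0$ (short range). With $Q=Z+V_0D$, we have $|V(x)|\leq Q/|x|$.

The operators $H(t)$ are self-adjoint on $H^2(\bR^3)$. As maps from $H^2$ to $L^2$, they are norm continuous and of bounded variation in $t$. By Kato's theorem \cite{K}, they generate a strongly continuous unitary propagator $\cU(t,s)$, with $\cU(t,t)=1$ and
\begin{equation}\label{eq:prop}
\partial_s\,\cU(t,s)\varphi=i\,\cU(t,s)H(s)\varphi\qquad\text{for }\varphi\in H^2 .
\end{equation}

\subsection{The initial state}

We assume that $\|\psi\|=1$ and that, for a length $R>0$ and a constant $M$,
\begin{equation}\label{eq:psi}
\|(x/R)^\mu(Rp)^\nu\psi\|\leq M\qquad\text{for all multi-indices with } |\mu|+|\nu|\leq2 .
\end{equation}
The standing hypotheses of \cite[Sect.~2.3]{FPS} include the bounds
\begin{gather*}
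|\psi|\leq CR^{-3/2}e^{-|x|/R},\qquad |\nabla\psi|\leq CR^{-5/2}e^{-|x|/R},\\
|\Delta\psi|\leq CR^{-5/2}e^{-|x|/R}(R^{-1}+|x|^{-1}),
\end{gather*}
which hold for the hydrogen ground state. They imply (\ref{eq:psi}) by integration, because $\|p_ip_j\psi\|\leq\|\Delta\psi\|$. The pointwise decay of $\widehat\psi$ assumed there will not be needed.

\subsection{The observable}

For $\delta>0$ and $0<\theta<\pi/2$, we consider $N(t)=\|\chi_{\delta,\theta}(t)\,\cU(t,0)\psi\|$, where
\[ \chi_{\delta,\theta}(t)={\bf 1}(|x|\geq\delta t)\;{\bf 1}\big(-x\cdot G(t/T)\geq|x|\,|G(t/T)|\cos\theta\big). \]

{\it Remark.} The velocity operator is $2(p-A(t))$, so the electron is displaced by $-c(t)$, and the axis of the cone is $-G(t/T)$. This agrees with the abstract of \cite{FPS}. The axis $+G(t/T)$ printed in Sect.~2.4 of that paper is a sign slip; it is the correct axis for the Hamiltonian $(p+A(t))^2+V$.

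\section{Results and Proofs}

{\it Notation.} Constants denoted by $C$ depend only on $M$, $b$ and $g=\max_{[0,1]}|G|$. We set
\[ T_*=\max(T,R^2),\qquad I_\lambda=\int_0^{T_*}\frac{\rd s}{R+|c(s)|},\qquad
J_\lambda=\frac{V_0T}{\alpha\,(b\lambda T/D)^{1+\alpha}} . \]
The estimates of \cite{FPS} are expressed in terms of
\[ \kappa_\lambda=\inf_{0<s_0<1}\left\{\frac{T}{R^2}\,s_0+\frac{1}{R\lambda}\int_{s_0}^1\frac{\rd\tau}{|G(\tau)|}\Big[1+\frac1{\tau^2}\Big]\right\}. \]

\subsection{Ejection into a cone}

\begin{theorem}\label{thm:main}
Assume (\ref{eq:b}), (\ref{eq:V}) and (\ref{eq:psi}), and let $Z\leq\lambda$ and $0<\delta<2b\lambda$. Then, for all $t\geq T$,
\begin{equation}\label{eq:main}
N(t)\geq1-C\left[\frac{1}{R(2b\lambda-\delta)}+\frac{1}{R\lambda\tan\theta}\right]\left[1+\frac{R^2}{t}\right]-CQI_\lambda-J_\lambda ,
\end{equation}
and
\begin{equation}\label{eq:Ikappa}
I_\lambda\leq CR\left[1+\frac{R^4}{T^2}\right]\kappa_\lambda .
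\end{equation}
If (\ref{eq:nz}) holds as well, then $N(t)\to1$, uniformly in $t\geq T$, as $\lambda\to\infty$ with the other parameters fixed.
\end{theorem}

{\it Remark.} For $V_0=0$, we have $Q=Z$ and $J_\lambda=0$. Inserting (\ref{eq:Ikappa}) into (\ref{eq:main}) then gives the Coulomb theorem \cite[Theorem~3.4]{FPS}, without its error term $C(R\lambda)^{-1/7}(ZT^{3/2}/R^2)^{4/7}$ and without the restriction that $T$ be comparable to $R^2$. (The constant in front of the term containing $\kappa_\lambda$ is omitted in the statement of that theorem, but is present in its proof.) For $Z=0$, we obtain the short range theorem \cite[Theorem~3.1]{FPS}.

\medskip

{\it Example.} Let $f$ be a constant unit vector on $[0,1]$, and let $T=R^2$. Then $|c(s)|=\lambda s^2/T$ on $[0,T]$, so that $I_\lambda\leq\frac{\pi}{2}R\,(R\lambda)^{-1/2}$. For the Coulomb potential, $1-N(t)$ is therefore $O(\lambda^{-1/2})$, as compared to $O(\lambda^{-1/7})$ in \cite{FPS}.

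\medskip

{\it Remark.} Let $\theta'<\theta$. For large $t$, the cone of angle $\theta'$ about $-G(t/T)$ lies in the cone of angle $\theta$ about $-F(1)$. Letting $t\to\infty$ and then $\theta'\uparrow\theta$, we see that (\ref{eq:main}), with $R^2/t$ dropped, also bounds the limit inferior of the norm in the fixed cone about $-F(1)$.

The theorem implies statement i) of Sect.~\ref{sec:intro}, too. For $t\geq T$, we have $|\cU(t,0)\psi|=|e^{-i(t-T)(p^2+V)}u|$, with $u=e^{-iA(T)\cdot x}\,\cU(T,0)\psi$. The component of $u$ in the closed span of the bound states has a precompact orbit, so its norm in the region $|x|\geq\delta t$ tends to zero. The ionization probability, which is the squared norm of the orthogonal component, is thus at least $\limsup_{t\to\infty}N(t)^2$.

\bigskip

To prove the theorem, we pass to the moving frame. Define
\[ \cT(t)=e^{-i\int_0^t\rd s\,A(s)^2}\,e^{ip\cdot c(t)},\qquad
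\Psi_t=\cT(t)^{-1}\,\cU(t,0)\psi,\qquad \phi_t=e^{-itp^2}\psi . \]
Then $|(\cU(t,0)\psi)(x)|=|\Psi_t(x+c(t))|$. The free evolution preserves the space of vectors for which the norms in (\ref{eq:psi}) are finite, and on this space
\begin{equation}\label{eq:free}
x\,e^{-itp^2}=e^{-itp^2}(x+2tp),
\end{equation}
as one sees by Fourier transformation. In particular,
\begin{equation}\label{eq:mom}
\|x\phi_t\|\leq C\Big(R+\frac tR\Big),\qquad \|(x-2tp)\phi_t\|=\|x\psi\|\leq CR .
\end{equation}
The main step is to show that $\Psi_t$ and $\phi_t$ have almost the same modulus.

\begin{proposition}\label{prop:mod}
Assume (\ref{eq:b}), (\ref{eq:V}), (\ref{eq:psi}) and $Z\leq\lambda$. Then, for all $t\geq0$,
\[ \big\|\,|\Psi_t|-|\phi_t|\,\big\|\leq\frac{C}{R\lambda}+CQI_\lambda+J_\lambda . \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=t\min(2b\lambda-\delta,\,2b\lambda\sin\theta)$. By (\ref{eq:b}), every point $x$ with $|x+c(t)|\leq r$ satisfies $|x|\geq\delta t$ and makes an angle at most $\theta$ with $-c(t)$. Hence
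\[ N(t)\geq\|{\bf 1}(|x|\leq r)\Psi_t\|\geq1-\frac{\|x\phi_t\|}{r}-\big\|\,|\Psi_t|-|\phi_t|\,\big\| . \]
Now (\ref{eq:main}) follows from (\ref{eq:mom}) and Proposition \ref{prop:mod}, because $1/\sin\theta\leq1+1/\tan\theta$ and $1/\lambda\leq2b/(2b\lambda-\delta)$. If (\ref{eq:nz}) holds, then $I_\lambda\to0$ by dominated convergence, which gives the last assertion.

To prove (\ref{eq:Ikappa}), we bound the integrand of $I_\lambda$ by $1/R$ on $[0,s_0T]$ and by $1/|c(s)|$ on $[s_0T,T]$. Taking the infimum over $s_0$, we see that the integral over $[0,T]$ is at most $R\kappa_\lambda$. Next, $|c|\leq2g\lambda T$ on $[0,T]$, while $|c|\geq2b\lambda T$ on $[T,T_*]$, and $b\leq g$. On $[T,T_*]$, the integrand is therefore at most $g/b$ times its average over $[0,T]$. Since $T_*-T\leq R^2$, we obtain $I_\lambda\leq(1+gR^2/(bT))R\kappa_\lambda$, which implies (\ref{eq:Ikappa}).
\end{proof}

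\subsection{Comparison with the free wave}

\begin{proof}[Proof of Proposition \ref{prop:mod}]
The left side is at most $2$, so we may assume that $R\lambda\geq1$. Let $K(t)=p^2+V(x-c(t))$, and let $w\in C^1([t_1,t_2];L^2)\cap C([t_1,t_2];H^2)$. Since $\dot c=2A$, we have
\[ (i\partial_s-H(s))\,\cT(s)w_s=\cT(s)\,(i\partial_s-K(s))w_s . \]
Differentiating $\cU(t_2,s)\cT(s)w_s$ with the help of (\ref{eq:prop}) and integrating over $s$, we obtain
\begin{equation}\label{eq:cook}
\|\Psi_{t_2}-w_{t_2}\|\leq\|\Psi_{t_1}-w_{t_1}\|+\int_{t_1}^{t_2}\rd s\,\|(i\partial_s-K(s))w_s\| .
\end{equation}

{\it Times $t\leq T_*$.} We take $w=\phi$ and $t_1=0$. By Lemma \ref{lm:hardy} below,
\begin{equation}\label{eq:early}
\|\Psi_t-\phi_t\|\leq Q\int_0^{T_*}\rd s\,\big\|\,|x-c(s)|^{-1}\phi_s\big\|\leq CQI_\lambda .
\end{equation}

{\it Times $t\geq T_*$.} Put $\ell=b\lambda$. By (\ref{eq:b}),
\begin{equation}\label{eq:far}
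|\tau v-c(\tau)|\geq\ell\tau\qquad\text{for }|v|\leq\ell,\ \tau\geq T .
\end{equation}
Fix a smooth function $0\leq\zeta\leq1$ on $\bR^3$, supported in $|v|<1$ and equal to $1$ for $|v|\leq1/2$. We define
\[ S(t,v)=Z\int_{T_*}^t\frac{\rd\tau}{|\tau v-c(\tau)|}\quad(|v|<\ell),\qquad
m(t,v)=\zeta(v/\ell)\,e^{iS(t,v)}, \]
extend $m$ by zero to $|v|\geq\ell$, and take
\[ w_t(x)=m(t,x/t)\,\phi_t(x). \]
By (\ref{eq:far}), $m$ is smooth in $v$, and its $v$-derivatives are continuously differentiable in $t$. So $w$ is admissible in (\ref{eq:cook}). The cutoff removes little of the wave: by (\ref{eq:mom}) and $t\geq R^2$,
\begin{equation}\label{eq:cut}
\big\|\,|\phi_t|-|w_t|\,\big\|=\big\|\big(1-\zeta(x/(\ell t))\big)\phi_t\big\|\leq\frac{2\|x\phi_t\|}{\ell t}\leq\frac{C}{R\lambda}.
\end{equation}
Since $S(T_*,v)=0$, the same bound holds for $\|\phi_{T_*}-w_{T_*}\|$.

By construction, $i\partial_tm=-Zm/|tv-c(t)|$. The Coulomb potential therefore cancels against the first term on the right side of (\ref{eq:key}), and
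\begin{equation}\label{eq:err}
(i\partial_t-K(t))w_t=-\frac{i}{t^2}\,\nabla_vm\cdot(x-2tp)\phi_t+\frac{1}{t^2}\,(\Delta_vm)\,\phi_t-V_s(x-c(t))\,w_t .
\end{equation}
For $|v|<\ell$, the function $S$ is harmonic in $v$, and (\ref{eq:far}) gives
\[ |\nabla_vS|\leq Z\int_{T_*}^t\frac{\tau\,\rd\tau}{(\ell\tau)^2}=\frac{Z}{\ell^2}\log\frac{t}{T_*}. \]
Put $L(t)=1+\log(t/T_*)$. As $Z\leq\lambda$, it follows that
\[ |\nabla_vm|\leq\frac{CL(t)}{\lambda},\qquad |\Delta_vm|\leq\frac{CL(t)^2}{\lambda^2}. \]
On the support of $w_t$, we have $|x-c(t)|\geq\ell t$, and hence $|V_s(x-c(t))|\leq V_0(D/(\ell t))^{1+\alpha}$. We insert these bounds and (\ref{eq:mom}) into (\ref{eq:err}). Using $\int_{T_*}^\infty\rd t\,L(t)^2/t^2=5/T_*\leq5/R^2$ and $R\lambda\geq1$, we find
\begin{equation}\label{eq:late}
\begin{split}
\int_{T_*}^\infty\rd t\,\|(i\partial_t-K(t))w_t\|
&\leq C\Big(\frac R\lambda+\frac1{\lambda^2}\Big)\int_{T_*}^\infty\rd t\,\frac{L(t)^2}{t^2}
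+V_0\int_T^\infty\rd t\,\Big(\frac{D}{\ell t}\Big)^{1+\alpha}\\
&\leq\frac{C}{R\lambda}+J_\lambda .
\end{split}
\end{equation}
We now apply (\ref{eq:cook}) with $t_1=T_*$. By (\ref{eq:early}), (\ref{eq:cut}) and (\ref{eq:late}),
\[ \|\Psi_t-w_t\|\leq\frac{C}{R\lambda}+CQI_\lambda+J_\lambda\qquad\text{for all }t\geq T_* . \]
The proposition follows from this bound, the pointwise inequality $\big||\Psi_t|-|w_t|\big|\leq|\Psi_t-w_t|$, and (\ref{eq:cut}).
\end{proof}

\begin{lemma}\label{lm:hardy}
Assume (\ref{eq:psi}). Then, for all $a\in\bR^3$ and $t\geq0$,
\[ \big\|\,|x-a|^{-1}\phi_t\big\|\leq\frac{C}{R+|a|}. \]
\end{lemma}

\begin{proof}
Hardy's inequality states that $\|\,|x-a|^{-1}h\|\leq2\|ph\|$ for $h\in H^1(\bR^3)$. With $h=\phi_t$, it gives the bound $C/R$. It remains to prove the bound $C/|a|$.

We use $|a|\leq|x-a|+\sum_j|x_j|$ and apply Hardy's inequality to $h=e^{-i\beta x^2/2}x_j\phi_t$, with $\beta\in\bR$. By (\ref{eq:free}),
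\[ \begin{split}
|a|\,\big\|\,|x-a|^{-1}\phi_t\big\|&\leq1+2\sum_{j=1}^3\|(p-\beta x)\,x_j\phi_t\|\\
&=1+2\sum_{j=1}^3\big\|\big((1-2\beta t)p-\beta x\big)(x_j+2tp_j)\psi\big\| .
\end{split} \]
If $t\leq R^2$, we choose $\beta=0$, and (\ref{eq:psi}) bounds the right side by $C(1+t/R^2)$. If $t\geq R^2$, we choose $\beta=1/(2t)$, and (\ref{eq:psi}) bounds it by $C(1+R^2/t)$. In both cases it is at most $C$.
\end{proof}

\end{document}
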